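# Stretch and turn: a short proof that elastic metrics on plane curves are flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurtek and Needham proved that an explicit transform $F_{a,b}$ pulls the flat $L^2$ metric back to the elastic metric $g^{a,b}$ on plane curves, for all $a,b>0$. We prove this in a few lines. Every tangent vector is realized by stretching and turning the velocity of the curve at constant rates. Along that path the transform is multiplied by an exponential, and the exponent displays the elastic metric. No variation formula for the speed, unit tangent or angle is needed.

## 1. The theorem

Let $I=[0,1]$ and identify $\mathbb R^2$ with $\mathbb C$, so that $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. The space of immersed curves modulo translation is

$$\mathcal M=\{c\in C^\infty(I,\mathbb C):\ c(0)=0,\ c'(t)\neq0\text{ for all }t\}.$$

Its tangent vectors are the smooth maps $h:I\to\mathbb C$ with $h(0)=0$. Put $T=c'/|c'|$, $N=iT$, $D_sh=h'/|c'|$ and $ds=|c'|\,dt$. For $a,b>0$, the *elastic metric* of Mio, Srivastava and Joshi [5] is

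$$g^{a,b}_c(h,k)=\int_I \Big(a^2\langle D_sh,N\rangle\langle D_sk,N\rangle+b^2\langle D_sh,T\rangle\langle D_sk,T\rangle\Big)\,ds .$$

Give $\mathcal Q=C^\infty(I,\mathbb C\setminus\{0\})$ the flat metric $g^{L^2}(v,w)=\int_I\langle v,w\rangle\,dt$. The transform $F=F_{a,b}$, with values in $\mathcal Q$, is

$$F(c)=2b\,r^{1/2}\exp\Big(\frac{ia\theta}{2b}\Big),\qquad\text{where } c'=re^{i\theta},\ r>0. \tag{1}$$

The continuous angle $\theta$ is determined only up to a constant in $2\pi\mathbb Z$. As in [4], $F$ therefore denotes any local *branch*, obtained by letting $\theta$ depend continuously on $c$. Explicitly, near a curve with velocity $e^{z_0}$, take

$$\log r+i\theta=z_0+\operatorname{Log}(e^{-z_0}c'), \tag{2}$$

where $\operatorname{Log}$ is the principal logarithm. Each branch is a composition of smooth maps, and so is smooth.

**Theorem** (Kurtek–Needham [4, Theorem 2.3]). *For all $a,b>0$ and every branch $F$ of $F_{a,b}$, we have $F^*g^{L^2}=g^{a,b}$.*

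## 2. The proof

Given $c$ and $h$, write $D_sh=xT+yN$ with real functions $x,y$. Equivalently, $h'=(x+iy)c'$. Hence $h$ is the initial velocity of the path $c_\varepsilon\in\mathcal M$ through $c$ defined by

$$c_\varepsilon'=e^{\varepsilon(x+iy)}\,c'.$$

This path multiplies $r$ by $e^{\varepsilon x}$ and adds $\varepsilon y$ to $\theta$. So, by (1), for small $\varepsilon$,

$$F(c_\varepsilon)=e^{\varepsilon(bx+iay)/(2b)}\,F(c). \tag{3}$$

Thus $dF_c(h)=(bx+iay)\,F(c)/(2b)$. Since $|F(c)|=2b\,|c'|^{1/2}$,

$$|dF_c(h)|^2\,dt=(b^2x^2+a^2y^2)\,ds. \tag{4}$$

Integrating gives $(F^*g^{L^2})_c(h,h)=g^{a,b}_c(h,h)$, and polarization finishes the proof. $\qquad\blacksquare$

The only general fact used is that a differential can be computed along any smooth path with the given initial velocity. Here that is the ordinary chain rule in $\mathbb R^2$, because for fixed $t$ the value $F(c)(t)$ is a smooth function of the single complex number $c'(t)$.

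The proof applies verbatim to $C^1$ curves, with target $C^0(I,\mathbb C\setminus\{0\})$. It also covers closed curves, regarded as elements of $\mathcal M$ as in [4]. Indeed, (4) holds for every $c$ and $h$, in particular for periodic ones. The auxiliary curves $c_\varepsilon$ need not be closed.

## 3. Earlier proofs, and what is new

The case $a=b$ is the complex square-root transform of Younes [6] and Younes, Michor, Shah and Mumford [8]. The case $a=2b$ is the square-root velocity transform of Joshi, Klassen, Srivastava and Jermyn [3]. Bauer, Bruveris, Marsland and Michor [1] treated $a\le 2b$ with a transform into a flat cone in $\mathbb R^3$, using the variation formulas for $|c'|$ and $T$.

For all $a,b>0$, I know of three routes to the theorem.

1. **Direct differentiation.** Kurtek and Needham [4] rewrite $g^{a,b}$ in terms of $\operatorname{Re}(c'\overline{h'})$, $\operatorname{Im}(c'\overline{h'})$ and $|c'|^{-3}$. They then differentiate $F$ along $c+\varepsilon h$, which involves a modulus, a square root, a quotient, a complex power and a product. Finally they expand and compare the two expressions.

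2. **Factorization.** Bauer, Charon, Klassen, Kurtek, Needham and Pierron [2, Theorem 2.1] show that, in every dimension, the square-root velocity transform carries $g^{a,b}$ to an $L^2$ metric built from a cone metric. In the plane, $F_{a,b}$ is that transform followed by a second map. To see that the second map is a local isometry, they refer to calculations similar to those of [4]; see [2, §2.3].

3. **Polar coordinates.** This is the shortest earlier route that I know. One first derives the variation formulas
$$\delta r=r\langle D_sh,T\rangle,\qquad \delta\theta=\langle D_sh,N\rangle,$$
which convert $g^{a,b}$ to the speed–angle form of [5]; see [1, §§2–3]. One then differentiates (1) by the product and chain rules to get
$$|\delta F|^2=b^2(\delta r)^2/r+a^2r\,(\delta\theta)^2,$$
and substitutes. Up to normalization, this second calculation is the one in Younes [7, §§2.3–2.4].

The new point is the choice of path. The earlier proofs take a linear or arbitrary variation and compute how the ingredients of $F$ respond. We prescribe the response of the speed and the angle, and the equation $h'=(x+iy)c'$ shows that every tangent vector arises this way. The exact identity (3) then replaces both stages of the polar calculation. The metric is used as defined, and the only function differentiated is $\varepsilon\mapsto e^{\varepsilon w}$.

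The earlier proofs are elementary too, and the gain is the removal of their calculations. The ingredients used here are known. Complex velocities appear in [8], and log-speed and angle coordinates in [5]. Differentiating a multiplicative map along one-parameter subgroups is a standard device of Lie theory. I have not seen that device applied to this theorem. Like the theorem itself, and unlike [2], the argument is specific to the plane.

## 4. The global statement

Kurtek and Needham also state that $F$ is a local diffeomorphism, and deduce an isometry modulo rotations [4, Theorem 3.2]. For completeness we prove both.

**Corollary.** *Every branch of $F$ is a local diffeomorphism. The branches induce a single diffeomorphism*
$$\mathcal M/\mathrm{SO}(2)\longrightarrow\mathcal Q/\mathrm{SO}(2),$$
*which is an isometry of the quotient Riemannian metrics.*

*Proof.* Let $E=C^\infty(I,\mathbb C)$. Define $P:E\to\mathcal M$, $\Pi:E\to\mathcal Q$ and $A:E\to E$ by

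$$P(z)(t)=\int_0^te^{z(\tau)}\,d\tau,\qquad \Pi(z)=2b\,e^{z},\qquad A(u+i\theta)=\frac{bu+ia\theta}{2b},$$

where $u,\theta$ are real functions. A nowhere vanishing smooth function on $I$ has a smooth logarithm, unique up to a constant in $2\pi i\mathbb Z$. As in (2), this logarithm locally depends smoothly on the function. So $P$ and $\Pi$ are surjective local diffeomorphisms. The map $A$ is a real-linear diffeomorphism. By (1), each branch is locally $\Pi\circ A\circ P^{-1}$, which proves the first claim.

Two elements of $E$ have images under $P$ that differ by a rotation exactly when their difference is an imaginary constant. The same holds for $\Pi$. Thus $P$ and $\Pi$ identify both quotient spaces with $E/i\mathbb R$. Since $A(i\mathbb R)=i\mathbb R$, the map $A$ descends to a linear diffeomorphism of $E/i\mathbb R$. This is the map induced by every branch.

Both metrics are rotation invariant, and the quotient norm of a tangent vector is the infimum of the norms of its lifts. The differential $dF_c$ is a linear bijection, and it preserves norms by the theorem. Taking $x=0$ and $y=1$ in (3) shows that it maps the tangent line $\mathbb R\,ic$ of the orbit of $c$ onto the tangent line $\mathbb R\,iF(c)$ of the orbit of $F(c)$. It therefore preserves the quotient norms. $\qquad\blacksquare$

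## 5. Coupled stretching and bending

The same proof allows a cross term in the metric, which the family $g^{a,b}$ does not have. As before, write $D_sh=xT+yN$.

**Proposition.** *Let $\alpha x^2+2\beta xy+\gamma y^2$ be any positive definite quadratic form with constant real coefficients, and put*
$$a=\sqrt\gamma,\qquad m=\beta/\sqrt\gamma,\qquad b=\sqrt{\alpha-\beta^2/\gamma}.$$
*Then every branch of*
$$\widetilde F(c)=2b\,r^{1/2}\exp\Big(\frac{i(a\theta+m\log r)}{2b}\Big)$$
*pulls $g^{L^2}$ back to the metric*
$$g_c(h,h)=\int_I(\alpha x^2+2\beta xy+\gamma y^2)\,ds .$$
*The Corollary also holds for $\widetilde F$ and $g$.*

*Proof.* Along the path of Section 2,
$$\widetilde F(c_\varepsilon)=e^{\varepsilon(bx+i(ay+mx))/(2b)}\,\widetilde F(c).$$
Since $|\widetilde F(c)|=2b\,|c'|^{1/2}$, this gives
$$|d\widetilde F_c(h)|^2\,dt=\big(b^2x^2+(ay+mx)^2\big)\,ds=(\alpha x^2+2\beta xy+\gamma y^2)\,ds .$$
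Integrate and polarize. In the proof of the Corollary, replace $A$ by
$$u+i\theta\longmapsto\frac{bu+i(a\theta+mu)}{2b},$$
which is again a real-linear diffeomorphism of $E$ mapping $i\mathbb R$ onto itself. $\qquad\blacksquare$

## References

[1] M. Bauer, M. Bruveris, S. Marsland and P. W. Michor, *Constructing reparameterization invariant metrics on spaces of plane curves*, Differential Geom. Appl. 34 (2014), 139–165. arXiv:1207.5965.

[2] M. Bauer, N. Charon, E. Klassen, S. Kurtek, T. Needham and T. Pierron, *Elastic metrics on spaces of Euclidean curves: theory and algorithms*, J. Nonlinear Sci. 34 (2024), Paper 56. arXiv:2209.09862.

[3] S. H. Joshi, E. Klassen, A. Srivastava and I. Jermyn, *A novel representation for Riemannian analysis of elastic curves in $\mathbb R^n$*, Proc. IEEE CVPR, 2007.

[4] S. Kurtek and T. Needham, *Simplifying transforms for general elastic metrics on the space of plane curves*, arXiv:1803.10894 (2018). Published in SIAM J. Imaging Sci. 13 (2020), 445–473.

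[5] W. Mio, A. Srivastava and S. Joshi, *On shape of plane elastic curves*, Int. J. Comput. Vis. 73 (2007), 307–324.

[6] L. Younes, *Computable elastic distances between shapes*, SIAM J. Appl. Math. 58 (1998), 565–586.

[7] L. Younes, *Elastic distance between curves under the metamorphosis viewpoint*, arXiv:1804.10155 (2018).

[8] L. Younes, P. W. Michor, J. Shah and D. Mumford, *A metric on shape space with explicit geodesics*, Rend. Lincei Mat. Appl. 19 (2008), 25–57.

Section and theorem numbers in citations refer to the arXiv versions.
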